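\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Logarithmic equations for strongly normal extensions]{Logarithmic equations for iterative\\ strongly normal extensions:\\ An exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12H05; Secondary 03C60, 14L10}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\dd{\partial}
\def\UU{\mathcal{U}}
\def\CC{\mathcal{C}}
\def\DD{\mathbb{D}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\tors{\mathfrak{t}}
\def\lD{\ell D}
\def\cont{2^{\aleph_0}}
\newcommand{\dgen}[1]{\langle #1\rangle}
\newcommand{\Gal}{\operatorname{Gal}}
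\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\perf}{\mathrm{perf}}

\begin{document}

\begin{abstract}
Moreno proved that, in positive characteristic, an iterative strongly normal extension of a separably closed field is the Galois extension of a logarithmic differential equation. We remove the hypotheses on the base field and on its constants: a strongly normal extension comes from such an equation if and only if the anti-affine part of its Galois group is central. Over algebraically closed constants we deduce that the strongly normal extensions are exactly the splitting fields of logarithmic equations with algebraic coefficients. If, in addition, the base field has transcendence degree less than $\cont$ over the constants, we show that Moreno's hypothesis is necessary for all strongly normal extensions to be logarithmic, and that the finiteness condition in his definition is redundant. Both statements fail in transcendence degree $\cont$.
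\end{abstract}

\maketitle

\section{Introduction}

A Galois extension can be recognized by its symmetries, or by an equation that it solves. In differential Galois theory the first point of view leads to Kolchin's strongly normal extensions, and the second to logarithmic differential equations on algebraic groups over the constants. In characteristic zero, Kolchin showed that a strongly normal extension of $F$ with connected Galois group $G$ comes from an equation on a $G$-torsor, and from an equation on $G$ itself when $H^1(F,G)$ is trivial \cite[Chapter VI, Theorem 9]{Kolchin}. Le\'on S\'anchez and Meretzky \cite{LSM} have recently extended this to generalized strongly normal extensions, still in characteristic zero. They give a cohomological criterion for a regular extension to come from a logarithmic equation on its own Galois group.

In positive characteristic one works with iterative derivations. Strongly normal extensions were studied in this setting by Okugawa \cite{Okugawa} and Shikishima-Tsuji \cite{Shikishima}. The linear theory was developed by Matzat and van der Put \cite{Matzat}, and extended to nonreduced groups by Maurischat \cite{Maurischat}. In the linear theory a nontrivial torsor does not prevent the existence of an equation, since the equation is written on $\GL_n$ and not on the Galois group.

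The model theory of iterative differential fields \cite{Ziegler} was applied to linear equations by Pillay \cite{Pillay}, and to the nonlinear case by Moreno \cite{Moreno}. Moreno's main result is that strongly normal extensions of $F$ coincide with Galois extensions of logarithmic equations over $F$, provided that $F$ is separably closed \cite[Theorems 5.1 and 5.2]{Moreno}. His definition of strong normality also asks for algebraically closed constants and includes a finiteness condition.

This article determines the exact scope of that equivalence. Call an extension \emph{logarithmic} if it is the Galois extension of a logarithmic equation on some algebraic group over the constants. Write $G_\ant$ for the smallest normal subgroup of $G$ with affine quotient. Our main result, Theorem \ref{th:main}, has no hypothesis on the base field or on its constants:
\begin{quote}
\emph{A strongly normal extension with Galois group $G$ is logarithmic if and only if $G_\ant$ is central in $G$.}
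\end{quote}
Thus the only obstruction lies in the finite action of $G/G^0$ on $G_\ant$, and the torsor attached to the extension is irrelevant. The group carrying the equation is obtained by adapting a construction of Brion and Schr\"oer \cite[Proposition 1.7]{BS}, who embed connected group schemes in smooth ones. They also observe that $E\rtimes\{\pm1\}$, for an elliptic curve $E$, embeds in no connected group \cite[Remark 1.8]{BS}. We need their construction for disconnected groups, and in a form that trivializes a prescribed torsor.

Section \ref{sec:tools} collects the preliminaries. In section \ref{sec:sn} we adapt Moreno's construction of the Galois group to arbitrary constants (Theorem \ref{th:group}) and prove an analogue of Kolchin's primitive element theorem (Theorem \ref{th:pet}). We then show that the finiteness condition is redundant when $F$ has transcendence degree less than $\cont$ over its constants (Theorem \ref{th:four}).

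Section \ref{sec:log} is about equations. We introduce splitting fields and construct some equations as $p$-adic limits. One of these shows that the finiteness condition is not redundant over $\overline{\FF}_p((t))$ (Example \ref{ex:wild}).

In section \ref{sec:circle} we prove the criterion and draw three consequences over algebraically closed constants. First, strongly normal extensions are the same as splitting fields, over every base (Corollary \ref{cor:split}). Second, in transcendence degree less than $\cont$, all strongly normal extensions of $F$ are logarithmic \emph{only if} $F$ is separably closed (Theorem \ref{th:base}), and the bound $\cont$ is optimal (Example \ref{ex:big}). Third, an extension of transcendence degree one can require a group of any prescribed dimension greater than one (Theorem \ref{th:dim}).

The reader is expected to know basic model theory, algebraic groups and Galois cohomology.

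\section{Iterative derivations and algebraic groups: The toolbox}\label{sec:tools}

Fix a prime $p$. An \textbf{ID-ring} is a ring $R$ of characteristic $p$ with maps $(\dd_i)_{i<\omega}$ such that $\dd_0=\mathrm{id}$, $\dd_i\dd_j=\binom{i+j}{i}\dd_{i+j}$, and
\[\DD\colon R\to R[[\epsilon]],\qquad a\mapsto\sum_i\dd_i(a)\epsilon^i\]
is a ring homomorphism. Its \textbf{constants} $C_R$ are the elements killed by all $\dd_i$ with $i>0$. The ID-structure of a field extends uniquely to any separable algebraic extension.

Let $\UU$ be a saturated model, of large cardinality, of the model companion $SCH_p$ of the theory of ID-fields, and let $\CC$ be its field of constants. Apart from $\UU$, $\CC$ and composita with $\CC$, the subfields we consider are small. We write $\dgen{A}$ for the ID-field generated by $A$.

\begin{fact}\label{fact:sch}
$SCH_p$ has quantifier elimination, and every small ID-field extension of an ID-subfield $L$ of $\UU$ embeds in $\UU$ over $L$. The field $\UU$ is separably closed, $\ker\dd_1=\UU^p$, and $\CC$ is algebraically closed. The field $\dcl(A)$ is the closure of $\dgen{A}$ under $p$th roots in $\UU$, and $\acl(A)$ is its relative algebraic closure in $\UU$.
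\end{fact}
\begin{proof}
See \cite{Ziegler} and \cite[Propositions II.2 and II.3]{Benoist}.
\end{proof}

We call a subfield of $\UU$ \textbf{strict} if it is definably closed and $\dd_1$ does not vanish on it. \emph{From now on $F$ is a strict field and $C=C_F$.} Note that $C$ is perfect.

\begin{lemma}\label{lem:strict}\leavevmode
\begin{enumerate}[(i)]
\item Composita of strict fields containing $F$ are strict. So are separable algebraic extensions of $F$, and fields $FD$ with $D\subseteq\CC$ perfect.
\item $\UU/F$ is separable, $\acl(F)=F^\sep$, and $\Aut(\UU/F)\to\Gal(F^\sep/F)$ is onto.
\item $F$ and $\CC$ are linearly disjoint over $C$. Hence the trace on $\CC^n$ of an $F$-definable set is constructible over $C$, and $C_{FD}=D$ for every field $C\subseteq D\subseteq\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be an ID-subfield and $t\in L$ with $\dd_1t\ne0$. Since $\dd_1^p=0$, the kernel $L\cap\UU^p$ of $\dd_1$ has index $p$ in $L$. So $L$ is strict if and only if $L=L^p(t)$. Taking $t\in F$ gives (i). The $p$-basis $t$ of $F$ is not a $p$th power in $\UU$, so $\UU/F$ is separable. The rest of (ii) follows from Fact \ref{fact:sch}.

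For (iii), take a shortest $F$-linear relation among constants, with one coefficient equal to $1$. Applying the $\dd_i$ shows that all coefficients are constant. The two consequences follow by expanding in a $C$-basis of $F$, using quantifier elimination for the first.
\end{proof}

By an \textbf{algebraic group} we mean a smooth group scheme of finite type. We write $\Fr^n\colon H\to H^{(p^n)}$ for the relative Frobenius.

\begin{fact}\label{fact:structure}
Let $G$ be an algebraic group over a perfect field.
\begin{enumerate}[(i)]
\item $G$ has a smallest normal subgroup scheme $G_\ant$ with affine quotient. It is smooth, connected and central in $G^0$, and it is the largest subgroup scheme on which all regular functions are constant.
\item $G$ has a smooth connected affine normal subgroup $G_\aff$ such that $G^0/G_\aff$ is an abelian variety.
\end{enumerate}
Both subgroups are compatible with field extensions.
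\end{fact}
\begin{proof}
See \cite[Theorems 1 and 2]{Brion}.
\end{proof}

The group $G_\ant$ maps onto $G^0/G_\aff$, because the cokernel is both affine and an abelian variety. A homomorphism $G\to H$ maps $G_\ant$ into $H_\ant$, and onto $H_\ant$ if its image is open. So centrality of $G_\ant$ passes to quotients, and is both preserved and reflected by homomorphisms that are bijective on geometric points.

\begin{lemma}\label{lem:invariant}
Let $G,H$ be algebraic groups over $C$, and let $f\colon G(\CC)\to H(\CC)$ be a homomorphism commuting with $\Aut(\UU/F)$. For large $n$, the map $\Fr^n\circ f$ comes from a homomorphism $G\to H^{(p^n)}$ over $C$.
\end{lemma}
\begin{proof}
The point $f(g)$ is rational over $\dcl(F,g)\cap\CC=C(g)^\perf$. Points with the same locus over $C$ are conjugate under $\Aut(\UU/F)$. So, for large $n$, there is a rational map $r$ over $C$ that agrees with $\Fr^n\circ f$ at all generic points of all components of $G$. Being generically multiplicative, $r$ is a regular homomorphism. It agrees with $\Fr^n\circ f$ everywhere, since every point is a product of two generic ones.
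\end{proof}

\section{Strongly normal extensions over arbitrary constants}\label{sec:sn}

\subsection{Definition and free pairs}

\begin{definition}\label{def:sn}
An extension $K/F$ of strict fields is \textbf{strongly normal} if
\begin{enumerate}
\item $C_K=C$;
\item $K=\dcl(F,a)$ for a finite tuple $a$;
\item $\varphi(K)\subseteq K\CC$ for all $\varphi\in\Aut(\UU/F)$;
\item $K\cap F^\sep$ is finite over $F$.
\end{enumerate}
We put $\Gal(K/F)=\Aut_\dd(K\CC/F\CC)$.
\end{definition}

For algebraically closed $C$ this is \cite[Definition 3.1]{Moreno}. Let $K/F$ be strongly normal, let $F'=K\cap F^\sep$, and let $P$ be the set of realizations of $\tp(a/F)$. We identify $x\in P$ with the ID-embedding $K\to\UU$ over $F$ that sends $a$ to $x$, and we call its image $K_x$. A pair $(x,y)\in P^2$ is \textbf{free} if the kernel of the induced map $K\otimes_FK\to\UU$ is a minimal prime.

\begin{lemma}\label{lem:free}\leavevmode
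\begin{enumerate}[(i)]
\item Each $x\in P$ extends to an ID-isomorphism $K\CC\to K_x\CC$ fixing $\CC$. Hence all elements of $P$ have the same type over $F\CC$, and $x$ extends to an automorphism of $\UU$ fixing any given small set of constants.
\item The $\Aut(\UU/F)$-orbits of free pairs correspond bijectively to the minimal primes of $K\otimes_FK$, and are finite in number.
\item For all $x,y\in P$ there is $z\in P$ such that $(x,z)$ and $(z,y)$ are free.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both $K$ and $K_x$ are linearly disjoint from $\CC$ over $C$. Now use quantifier elimination and homogeneity.

(ii) A minimal prime $\mathfrak p$ of an ID-ring is an ID-ideal, since $\DD^{-1}(\mathfrak p[[\epsilon]])$ is a prime contained in $\mathfrak p$. Its residue field is therefore an ID-field, and Fact \ref{fact:sch} gives the bijection. As $K/F'$ is regular, the minimal primes of $K\otimes_FK$ correspond to those of $F'\otimes_FF'$. These are finite in number by (4).

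(iii) Embed in $\UU$, over $K_xK_y$, the residue field of a minimal prime of $K_xK_y\otimes_FK$. By flatness this prime contracts to minimal primes of $K_x\otimes_FK$ and $K_y\otimes_FK$.
\end{proof}

\subsection{The Galois group as a cocycle}

\begin{definition}
Let $G$ be an algebraic group over $C$. A map $m\colon\Aut(\UU/F)\to G(\CC)$ is a \textbf{cocycle} if $m_{\varphi\psi}=m_\varphi\,\varphi(m_\psi)$. We call $(G,m)$ a \textbf{Galois pair} for $K/F$ if, in addition, $m$ is onto and $m_\varphi=e$ exactly when $\varphi\in\Aut(\UU/K)$.
\end{definition}

For a Galois pair, $m_\varphi=m_\psi$ if and only if $\varphi|_K=\psi|_K$. If $\chi$ fixes $K$, then $m_{\chi\varphi}=\chi(m_\varphi)$, so $\chi$ fixes $\varphi(K)$ pointwise exactly when it fixes $m_\varphi$. Thus
\begin{equation}\label{eq:compositum}
K\varphi(K)=\dcl(K,m_\varphi).
\end{equation}

\begin{theorem}\label{th:group}
Every strongly normal extension $K/F$ has a Galois pair $(G,m)$. For any such pair, $\Gal(K/F)\cong G(\CC)$ and $\dim G=\trdeg(K/F)$.
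\end{theorem}
\begin{proof}
We follow the binding group argument of \cite[Theorem 3.5]{Moreno}. Choose representatives $(a,b_i)$ of the finitely many orbits of free pairs. By (3), $b_i=u_i(a,c_i)$ for an $F$-definable function $u_i$ and a tuple of constants $c_i$. By Lemma \ref{lem:free}(iii), any $x,y\in P$ satisfy $y=u_j(u_i(x,c),c')$ for some $i,j$ and constants $c,c'$. Using extra constant coordinates to select $(i,j)$, we get a single $F$-definable function $u$ with $P\subseteq u(x,\CC^n)$ for all $x\in P$.

Consider the following conditions on constants:
\[u(x,c)\in P,\qquad u(x,c)=u(x,c'),\qquad u(u(x,c),c')=u(x,c'').\]
By Lemma \ref{lem:free}(i) they do not depend on $x\in P$. By Lemma \ref{lem:strict}(iii), applied to $K$, the first is type-definable over $C$ in the pure field $\CC$, and the other two are constructible over $C$. Let $Y$ be the quotient of the first set by the second relation. By elimination of imaginaries in $\CC$, it is type-definable over $C$.

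For $x,y\in P$, let $h(x,y)\in Y$ be the class of any $c$ with $y=u(x,c)$. Each map $h(x,\cdot)\colon P\to Y$ is bijective, and $h$ commutes with $\Aut(\UU/F)$. The third condition defines a group law on $Y$ such that $h(x,y)h(y,z)=h(x,z)$.

A type-definable group in an algebraically closed field is definable, and is definably isomorphic to an algebraic group \cite[Chapter 5 and Theorem 4.13]{Poizat}. Such an isomorphism $f\colon Y\to G'(\CC)$ exists over a finite Galois extension $C'$ of $C$. The conjugates of $f$ together give a $C$-definable embedding of $Y$ in the Weil restriction of $G'$ to $C$. Its image is a constructible subgroup, hence equals $G(\CC)$ for a closed subgroup $G$ over $C$. Identify $Y$ with $G(\CC)$ and put $m_\varphi=h(a,\varphi a)$. Then $(G,m)$ is a Galois pair.

Now let $(G,m)$ be any Galois pair. Condition (3), applied to $\varphi$ and $\varphi^{-1}$, gives $\varphi(K)\CC=K\CC$. So by Lemma \ref{lem:free}(i), restriction identifies $\Gal(K/F)$ with $P$, which $m$ identifies with $G(\CC)$. This bijection is multiplicative by the cocycle identity, because an element of $\Gal(K/F)$ agrees with some $\varphi$ on any given small subfield.

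Finally, \eqref{eq:compositum} gives $\trdeg(K\varphi(K)/K)=\trdeg(C(m_\varphi)/C)$. As $\varphi$ varies, the maximum of the left side is $\trdeg(K/F)$ and that of the right side is $\dim G$.
\end{proof}

\begin{lemma}\label{lem:functor}
Let $(G,m)$ be a Galois pair for $K/F$, and let $m'$ be a cocycle with values in $H(\CC)$ that is trivial on $\Aut(\UU/K)$. Then $\Fr^n\circ m'=f\circ m$ for some $n$ and some homomorphism $f\colon G\to H^{(p^n)}$ over $C$.

If $m'$ is trivial only on $\Aut(\UU/K)$, then $f$ is injective on points, the image of $m'$ is $G'(\CC)$ for a closed subgroup $G'$ of $H$ over $C$, and $(G',m')$ is a Galois pair.
\end{lemma}
\begin{proof}
Since $m'_\varphi$ depends only on $\varphi|_K$, we have $m'=f_0\circ m$ for a map $f_0\colon G(\CC)\to H(\CC)$. The cocycle identities give
\[f_0(m_\varphi\,\varphi(g))=f_0(m_\varphi)\,\varphi(f_0(g)).\]
By Lemma \ref{lem:free}(i) we can prescribe $m_\varphi$ while fixing $g$ and $f_0(g)$. So $f_0$ is a homomorphism, and the same identity then shows that it commutes with every $\varphi$. Apply Lemma \ref{lem:invariant}. For the last part, take for $G'$ the reduced preimage of $f(G)$ under $\Fr^n$.
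\end{proof}

In particular, the groups of two Galois pairs are related by bijective homomorphisms. We call any of them \textbf{the Galois group}. Whether $G_\ant$ is central does not depend on the choice.

\subsection{A primitive element theorem for every base field}

\begin{theorem}\label{th:pet}
Let $(G,m)$ be a Galois pair for $K/F$. There are a point $\theta\in G(\UU)$ and a continuous cocycle $k\colon\Gal(F^\sep/F)\to G(F^\sep)$ such that
\begin{equation}\label{eq:theta}
\varphi(\theta)=k_\varphi^{-1}\,\theta\,m_\varphi\qquad\text{for all }\varphi\in\Aut(\UU/F).
\end{equation}
Let $\tors\in H^1(F,G)$ be the class of $k$. If $G$ is a closed subgroup of an algebraic group $H$ over $C$, and $\tors$ becomes trivial in $H^1(F,H)$, then there is $\beta\in H(K)$ such that $K=\dcl(F,\beta)$ and $\varphi(\beta)=\beta\,m_\varphi$ for all $\varphi$.
\end{theorem}
\begin{proof}
Put $h(\varphi a,\psi a)=m_\varphi^{-1}m_\psi$. This map commutes with $\Aut(\UU/F)$, so $h(x,y)$ is rational over the strict field $K_xK_y$. There are finitely many orbits of free pairs. Hence there is a field $F'\subseteq M\subseteq K$, finitely generated over $F$, such that $h(x,y)$ is rational over $x(M)y(M)$ for every free pair.

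Since $M/F$ is separable, $M$ is the function field of a smooth integral $F$-variety $V$. Let $v\in V(K)$ be the generic point and put $v_x=x(v)$. The components of $V\times V$ correspond to the minimal primes of $F'\otimes_FF'$, hence to the orbits of free pairs. So there is a rational map $\eta$ from $V\times V$ to $G$, over $F$, with $\eta(v_x,v_y)=h(x,y)$ for all free pairs. Every component of $V^3$ has a generic point $(v_x,v_y,v_z)$ that comes from a minimal prime of $K\otimes_FK\otimes_FK$. The three pairs involved are then free. Therefore
\begin{equation}\label{eq:eta}
\eta(v_1,v_2)\,\eta(v_2,v_3)=\eta(v_1,v_3)
\end{equation}
as rational maps, and so wherever the three terms are defined.

Let $\Omega$ be the domain of $\eta$. Its complement has dimension less than $2\dim V$. So there is a dense open $V_0\subseteq V$ such that both slices of $\Omega$ through any geometric point of $V_0$ are dense. Given geometric points $v_1,v_3$ of $V_0$, choose $v_2$ with $(v_1,v_2),(v_2,v_3)\in\Omega$. By \eqref{eq:eta}, the map $\eta(\cdot,v_2)\eta(v_2,\cdot)$ extends $\eta$ near $(v_1,v_3)$. Replacing $V$ by $V_0$, we may thus assume that $\eta$ is regular. Lemma \ref{lem:free}(iii) now gives $\eta(v_x,v_y)=h(x,y)$ for all pairs.

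Choose $d\in V(F^\sep)$, and put $\theta=\eta(d,v)$ and $k_\varphi=\eta(d,\varphi d)$. By \eqref{eq:eta}, $k$ is a cocycle and
\[\varphi(\theta)=\eta(\varphi d,d)\,\eta(d,v)\,\eta(v,\varphi v)=k_\varphi^{-1}\,\theta\,m_\varphi.\]
Suppose that $k_\varphi=b^{-1}\varphi(b)$ with $b\in H(F^\sep)$. Then $\beta=b\theta$ satisfies $\varphi(\beta)=\beta m_\varphi$. Its stabilizer in $\Aut(\UU/F)$ is $\Aut(\UU/K)$, so $\dcl(F,\beta)=K$.
\end{proof}

\begin{corollary}\label{cor:open}
Let $G_1$ be an open normal subgroup of $G$ over $C$. There is a finite extension $F_1$ of $F$ inside $K$ such that $m_\varphi\in G_1$ if and only if $\varphi$ fixes $F_1$. In particular, $G$ is connected if $K/F$ is regular.
\end{corollary}
\begin{proof}
The $\varphi$ with $m_\varphi\in G_1$ form a subgroup containing $\Aut(\UU/K)$. The image of $\theta$ in the finite group $G/G_1$ is algebraic over $C$. So by \eqref{eq:theta} the image of $m_\varphi$ depends only on the restriction of $\varphi$ to some finite Galois extension of $F$. For the last assertion take $G_1=G^0$.
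\end{proof}

\subsection{When the finiteness condition is redundant}

Condition (4) was essential in Lemma \ref{lem:free}(ii). Over most base fields it need not be assumed.

\begin{theorem}\label{th:four}
If $\trdeg(F/C)<\cont$, then conditions (1)--(3) of Definition \ref{def:sn} imply condition (4).
\end{theorem}
\begin{proof}
Since $K$ is purely inseparable over $F\dgen{a}$, the field $F'=K\cap F^\sep$ lies in $F\dgen{a}$. The latter is a countable union of finitely generated extensions of $F$. So $F'=F(\zeta_1,\zeta_2,\dots)$, with $\zeta_j=f_j(a)$ for $F$-definable functions $f_j$. Let $\Theta_j$ be the finite set of conjugates of $\zeta_j$ over $F$. If $F'/F$ is infinite, then
\[\Sigma=\{(\varphi\zeta_j)_j:\varphi\in\Aut(\UU/F)\}\subseteq\prod_j\Theta_j\]
has cardinality $\cont$.

Let $T$ be a transcendence basis of $F/C$. By (3), every $\varphi(a)$ is algebraic, in the model theoretic sense, over $T$, $a$ and $\CC$. It therefore satisfies a formula $\chi(y,c)$, where $c\in\CC^n$, the formula $\chi$ has parameters from $T$ and $a$, and the number of solutions of $\chi(y,c')$ is bounded independently of $c'$. There are at most $|T|+\aleph_0$ such formulas $\chi$.

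Fix $\chi$. For $c\in\CC^n$, let $\Sigma(\chi,c)$ be the set of $(\zeta_j')\in\prod_j\Theta_j$ such that, for every $J$,
\[\exists y\ \Big(\chi(y,c)\wedge\bigwedge_{j\le J}f_j(y)=\zeta'_j\Big).\]
This set is finite, by the bound on the number of solutions. The displayed conditions on $c$ are countably many, and each is constructible by Lemma \ref{lem:strict}(iii). So $\Sigma(\chi,c)$ depends only on the locus of $c$ over some fixed countable subfield of $\CC$. There are countably many such loci, so $\bigcup_c\Sigma(\chi,c)$ is countable.

These sets cover $\Sigma$ as $\chi$ varies. Hence $|\Sigma|\le|T|+\aleph_0<\cont$, and $F'/F$ is finite.
\end{proof}

\section{Logarithmic equations and their splitting fields}\label{sec:log}

\subsection{Galois extensions and splitting fields}

Let $H$ be an algebraic group over $C$. The map $\DD$ induces a homomorphism $\nabla\colon H(\UU)\to H(\UU[[\epsilon]])$. The \textbf{logarithmic derivative} is $\lD(y)=\nabla(y)y^{-1}$. It takes values in the group $\mathcal A_eH(\UU)$ of arcs that reduce to $e$, and it is a homomorphism when $H$ is commutative. Directly from the definition,
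\begin{equation}\label{eq:kernel}
\lD(y)=\lD(y')\iff y^{-1}y'\in H(\CC).
\end{equation}

\begin{definition}
An equation $\lD(x)=\alpha$ with $\alpha\in\mathcal A_eH(F)$ is \textbf{consistent} if it has a solution in $H(\UU)$. A \textbf{Galois extension} for it is a field $K=\dcl(F,\beta)$ with $\lD(\beta)=\alpha$ and $C_K=C$. We call $K/F$ \textbf{logarithmic} if it arises in this way for some $H$ and $\alpha$.
\end{definition}

\begin{fact}\label{fact:exist}
If $C$ is algebraically closed, every consistent equation over $F$ has a Galois extension, unique up to ID-isomorphism over $F$.
\end{fact}
\begin{proof}
See \cite[Theorem 4.12]{Moreno}.
\end{proof}

\begin{lemma}\label{lem:log}
Let $K=\dcl(F,\beta)$, with $\beta\in H(K)$ and $C_K=C$, and put $m_\varphi=\beta^{-1}\varphi(\beta)$. Then $\lD(\beta)$ is $F$-rational if and only if $m_\varphi\in H(\CC)$ for all $\varphi\in\Aut(\UU/F)$. In that case $K/F$ is strongly normal, and $(G,m)$ is a Galois pair for a closed subgroup $G$ of $H^0$.
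\end{lemma}
\begin{proof}
The equivalence follows from \eqref{eq:kernel}, and $\varphi(\beta)=\beta m_\varphi$ gives condition (3). The relation $\nabla(\beta)=\lD(\beta)\beta$ shows that $F(\beta)$ is an ID-field. So $K$ is purely inseparable over the finitely generated field $F(\beta)$, which gives (4).

By Lemma \ref{lem:functor}, $m$ defines a Galois pair with $G\subseteq H$. The image of $\beta$ in $H/H^0$ is rational over $K$ and algebraic over $C$, hence rational over $C_K=C$. It is therefore fixed by all $\varphi$, so $G\subseteq H^0$.
\end{proof}

\begin{definition}
Suppose that $C$ is algebraically closed. Let $L/F$ be a finite Galois extension with group $\Gamma$, and let $\lD(x)=\alpha$ be a consistent equation on $H$ over $L$. A \textbf{splitting field} over $F$ of this equation is a field $K=\dcl(L,(\beta_\gamma)_{\gamma\in\Gamma})$ with $\lD(\beta_\gamma)=\gamma\alpha$ and $C_K=C$.
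\end{definition}

\begin{lemma}\label{lem:split}
Splitting fields exist and are strongly normal over $F$.
\end{lemma}
\begin{proof}
A splitting field is a Galois extension of $L$ for an equation on $H^\Gamma$. This gives existence and conditions (1), (2) and (4). If $\varphi$ induces $\gamma$ on $L$, then $\varphi(\beta_\rho)\in\beta_{\gamma\rho}H(\CC)$, which gives (3).
\end{proof}

\subsection{Equations obtained as \texorpdfstring{$p$}{p}-adic limits}

By saturation, an equation is consistent as soon as it can be solved modulo every power of $\epsilon$. We use this twice, in the spirit of the rank one equations with $p$-adic exponents of \cite{Matzat}.

\begin{example}\label{ex:wild}
\emph{Theorem \ref{th:four} fails in transcendence degree $\cont$.} Let $C=\overline{\FF}_p$ and $F=C((t))$, with the usual Hasse derivatives. Choose $\zeta_n$ with $\zeta_n^p-\zeta_n=t^{-(pn+1)}$ for $n\ge0$. No nontrivial $\FF_p$-combination of the right sides has the form $f^p-f$ with $f\in F$, since its pole order is prime to $p$. So $F'=F(\zeta_0,\zeta_1,\dots)$ is an infinite Galois extension of $F$.

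On the additive group, put $w_r=\sum_{n<r}(t\zeta_n)^{p^n}$. The logarithmic derivative of a $p^r$th power vanishes modulo $\epsilon^{p^r}$. Hence $\lD(w_r)$ converges to some $\alpha\in\epsilon F'[[\epsilon]]$, and $\lD(x)=\alpha$ is consistent. Let $K=\dcl(F',y)$ be its Galois extension over $F'$.

For $\varphi\in\Aut(\UU/F)$, write $\varphi(\zeta_n)=\zeta_n+e_n$ with $e_n\in\FF_p$, and put $q_\varphi=\sum_ne_nt^{p^n}\in F$. Then $\varphi(w_r)-w_r-q_\varphi$ is a $p^r$th power. So $\varphi(\alpha)-\alpha=\lD(q_\varphi)$, and
\[\varphi(y)\in y+q_\varphi+\CC.\]
If $\varphi$ fixes $y$, then $q_\varphi$ is constant, so all $e_n$ vanish. Thus $K=\dcl(F,y)$. The extension $K/F$ satisfies (1)--(3), but it contains $F'$ and so fails (4).
\end{example}

Now let $C$ be algebraically closed, let $E$ be an elliptic curve over $C$, and let $L\supseteq C$ be a field. Multiplication by $p^n$ sends $\mathcal A_eE(L)$ into the arcs that are trivial modulo $\epsilon^{p^n}$. So $\mathcal A_eE(L)$ is a $\ZZ_p$-module. It is torsion free, because the torsion points of $E$ over the domain $L[[\epsilon]]$ lie in $E(C)$.

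\begin{lemma}\label{lem:padic}
Suppose that $C$ is algebraically closed and $\trdeg(F/C)<\cont$. Let $R\in E(F^\sep)$ be nonconstant. The equation $\lD(x)=s\cdot\lD(R)$ is consistent for every $s\in\ZZ_p$. For some $s$, none of its solutions is algebraic over $F$.
\end{lemma}
\begin{proof}
If $s_n\in\ZZ$ and $s_n\equiv s\pmod{p^n}$, then $s_nR$ is a solution modulo $\epsilon^{p^n}$. This proves consistency.

Let $T$ be a transcendence basis of $F/C$, and put $M=\dcl(C,T,R)$ and $\kappa=|T|+\aleph_0$. The field $M$ lies in a union of $\kappa$ finitely generated extensions $M_i$ of $C$, directed by inclusion. Each group $E(M_i)/E(C)$ is finitely generated by the Lang--N\'eron theorem \cite{LN}. So $|\lD(E(M))|\le\kappa$.

Suppose that a solution $y$ is algebraic over $F$, hence over $M$. Then $\varphi\mapsto\varphi(y)-y$ is a homomorphism $\Gal(M^\sep/M)\to E(C)$ with finite image. So $Ny\in E(M)$ for some $N\ge1$, and $Ns\cdot\lD(R)\in\lD(E(M))$. For each $N$ the map $s\mapsto Ns\cdot\lD(R)$ is injective. Hence this happens for at most $\kappa<\cont$ values of $s$.
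\end{proof}

\section{When the circle closes}\label{sec:circle}

\subsection{The criterion}

\begin{theorem}\label{th:main}
Let $K/F$ be a strongly normal extension with Galois group $G$. The following are equivalent.
\begin{enumerate}[(a)]
\item $K/F$ is logarithmic.
\item $K$ is contained in a logarithmic extension of $F$.
\item $G_\ant$ is central in $G$.
\end{enumerate}
When they hold, the equation can be taken on a connected algebraic group containing $G$ as a closed subgroup.
\end{theorem}

Condition (c) holds when $G$ is affine, and when $G$ is connected. So every regular strongly normal extension is logarithmic, by Corollary \ref{cor:open}. If $F$ is separably closed, the class $\tors$ of Theorem \ref{th:pet} is trivial and the equation can be taken on $G$ itself, which is Moreno's theorem. In general we have to enlarge $G$.

\begin{lemma}\label{lem:embed}
Let $G$ be an algebraic group over $C$ with $G_\ant$ central, and let $\tors\in H^1(F,G)$. Then $G$ is a closed subgroup of a connected algebraic group $H$ over $C$ such that $\tors$ becomes trivial in $H^1(F,H)$.
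\end{lemma}
\begin{proof}
Put $S=G_\ant$ and $A=G^0/G_\aff$. Since $S$ maps onto $A$, the abelian variety $A$ is central in $G/G_\aff$, of finite index $r$. The transfer to a central subgroup of index $r$ is the map $g\mapsto g^r$, which is therefore a homomorphism $G/G_\aff\to A$. Composing with the projection gives a homomorphism $f_0\colon G\to A$ over $C$.

The Galois cohomology group $H^1(F,A)$ is torsion. Choose $n\ge1$ killing the image of $\tors$ under $f_0$, and put $f=nf_0$ and $N=\ker f$. The group scheme $N$ may be nonreduced. It is affine, being an extension of a finite group scheme by $G_\aff$. The sequence of flat cohomology sets
\[H^1(F,N)\to H^1(F,G)\to H^1(F,A)\]
is exact, so $\tors$ comes from $H^1(F,N)$.

The restriction $f|_S\colon S\to A$ is surjective, hence faithfully flat. As $S$ is central, it follows that $G=(N\times S)/Z$, where the group scheme $Z=N\cap S$ is embedded by $z\mapsto(z,z^{-1})$.

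We now proceed as in \cite[Proposition 1.7]{BS}. Choose a closed embedding $N\subseteq\GL(W)$ over $C$. Let $B$ be the finite-dimensional $C$-algebra of $Z$-equivariant endomorphisms of $W$. The scheme-theoretic centralizer of $Z$ in $\GL(W)$ is the unit group $B^\times$. It is open in the affine space of $B$, so it is smooth and connected. Since $Z$ is central in $N$, we have $N\subseteq B^\times$, and $Z$ is central in $B^\times$. Put
\[H=(B^\times\times S)/Z.\]
This is a smooth connected group containing $G$ as a closed subgroup.

The map $N\to H$ factors through $B^\times$. By Hilbert's Theorem 90 for finite-dimensional algebras \cite[Chapter X, \S1, Exercise 2]{Serre}, $H^1(F,B^\times)$ is trivial. Here flat and Galois cohomology agree because $B^\times$ is smooth. So every class coming from $N$, and in particular $\tors$, becomes trivial in $H^1(F,H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
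Assume (c). Apply Lemma \ref{lem:embed} to the class $\tors$ of Theorem \ref{th:pet}. That theorem gives $\beta\in H(K)$ with $K=\dcl(F,\beta)$ and $\beta^{-1}\varphi(\beta)\in G(\CC)$ for all $\varphi$. By Lemma \ref{lem:log}, $\lD(\beta)$ is $F$-rational. This proves (a) and the last assertion. Clearly (a) implies (b).

Assume (b), and let $K'\supseteq K$ be logarithmic over $F$, on a group $H$. By Lemma \ref{lem:log}, $K'/F$ has a Galois group $G'\subseteq H^0$. Then $G'_\ant\subseteq H_\ant$, which is central in $H^0$. So $G'_\ant$ is central in $G'$. The cocycle of $K/F$ is trivial on $\Aut(\UU/K')$, so Lemma \ref{lem:functor} gives a surjective homomorphism $G'\to G^{(p^n)}$. Condition (c) follows from the remarks after Fact \ref{fact:structure}.
\end{proof}

The centralizer $G_1$ of $G_\ant$ is an open normal subgroup of $G$. Let $F_1\subseteq K$ be the finite extension of $F$ attached to it by Corollary \ref{cor:open}.

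\begin{corollary}\label{cor:split}\leavevmode
\begin{enumerate}[(i)]
\item Let $L\subseteq K$ be finite over $F$. Then $K/L$ is logarithmic if and only if $L\supseteq F_1$.
\item If $C$ is algebraically closed, an extension of $F$ is strongly normal if and only if it is the splitting field of a logarithmic equation over a finite Galois extension of $F$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The extension $K/L$ is strongly normal. By Lemma \ref{lem:functor}, the restriction of $m$ to $\Aut(\UU/L)$ gives a Galois pair for it, with group $G_L\subseteq G$. By Theorem \ref{th:group}, $\dim G_L=\dim G$, so $(G_L)_\ant=G_\ant$. By Theorem \ref{th:main}, $K/L$ is logarithmic exactly when $G_L\subseteq G_1$, that is, when $L\supseteq F_1$.

(ii) One direction is Lemma \ref{lem:split}. Conversely, let $K/F$ be strongly normal. Since $C$ is algebraically closed, $m$ induces a homomorphism onto $G/G_1$. So $F_1/F$ is Galois with this group. By (i), $K=\dcl(F_1,\beta)$ with $\alpha=\lD(\beta)$ rational over $F_1$.

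Every coset of $G_1$ has a $C$-point. Hence each $\gamma\in\Gal(F_1/F)$ is induced by some $\varphi$ with $m_\varphi\in G(C)$. By \eqref{eq:compositum}, $\varphi(\beta)$ is $K$-rational, and it solves $\lD(x)=\gamma\alpha$. So $K$ is a splitting field.
\end{proof}

\subsection{Base fields over which the two notions agree}

\begin{theorem}\label{th:base}
Suppose that $C$ is algebraically closed and $\trdeg(F/C)<\cont$. Then every strongly normal extension of $F$ is logarithmic if and only if $F$ is separably closed.
\end{theorem}
\begin{proof}
Sufficiency was noted after Theorem \ref{th:main}. Suppose then that $\xi_0\in F^\sep$ is moved by some $\tau\in\Gal(F^\sep/F)$. Let $E$ be an elliptic curve over $C$, with first Weierstrass coordinate $\xi$.

We claim that $\tau R-R$ is nonconstant for some $R\in E(F^\sep)$. For $u\in F$, choose $R_u\in E(F^\sep)$ with $\xi(R_u)=\xi_0+u$. Suppose that $g_u=\tau R_u-R_u$ lies in $E(C)$ for all $u$. Then $\tau^iR_u=R_u+ig_u$, so $g_u$ has order at most $2[F(\xi_0):F]$. Hence $g_u$ takes the same value $g$ for infinitely many $u$. The rational function $X\mapsto\xi(X+g)-\xi(X)$ then takes the nonzero value $\tau\xi_0-\xi_0$ infinitely often, so it is a nonzero constant. But this function has a pole at the origin if $g\neq0$, and it vanishes if $g=0$. This proves the claim.

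Let $L/F$ be a finite Galois extension, with group $\Gamma$, over which $R$ is rational. By Lemma \ref{lem:padic}, choose $s\in\ZZ_p$ such that $\lD(x)=s\cdot\lD(\tau R-R)$ has no solution algebraic over $F$. Let $K=\dcl(L,y)$ be a splitting field of $\lD(x)=s\cdot\lD(R)$, where $y=(y_\rho)_{\rho\in\Gamma}$. It is strongly normal over $F$, and $y_\tau-y_1$ is not algebraic over $F$.

Let $\Gamma$ act on $E^\Gamma$ by $(\gamma\cdot z)_\rho=z_{\gamma^{-1}\rho}$. If $\varphi$ induces $\gamma$ on $L$, put
\[n_\varphi=\gamma\cdot\varphi(y)-y\in E^\Gamma(\CC).\]
Then $n_{\varphi\psi}=n_\varphi+\gamma\cdot\varphi(n_\psi)$. So $m_\varphi=(n_\varphi,\gamma)$ is a cocycle with values in $E^\Gamma\rtimes\Gamma$, trivial exactly on $\Aut(\UU/K)$. By Lemma \ref{lem:functor}, its image is a Galois group $G$ for $K/F$. This group maps onto $\Gamma$, and $G^0\subseteq E^\Gamma$ is an abelian variety, so $G_\ant=G^0$.

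If $G^0$ were central, it would lie in the diagonal of $E^\Gamma$. The points $\varphi(y)-y$, for $\varphi\in\Aut(\UU/L)$, would then lie in finitely many cosets of the diagonal. So $y_\tau-y_1$ would have finitely many conjugates over $L$, a contradiction. By Theorem \ref{th:main}, $K/F$ is not logarithmic.
\end{proof}

Over $C(t)$, for instance, there are thus strongly normal extensions that lie in no logarithmic extension.

\begin{example}\label{ex:big}
\emph{Theorem \ref{th:base} fails in transcendence degree $\cont$.} Let $C=\overline{\FF}_p$. Consider pairs $(M,\tau)$, where $M$ is a separably closed strict field with constants $C$ and $|M|\le\cont$, and $\tau$ is an ID-automorphism of $M$ over $C$.

Every such pair extends to one in which all consistent equations over $M$ have solutions. Indeed, there are at most $\cont$ such equations. Adjoin Galois extensions for them one after another, and call the result $M'$. The conjugate under $\tau$ of each equation has a solution in $M'$. So the uniqueness in Fact \ref{fact:exist} lets us extend $\tau$, one step at a time, to an embedding $M'\to M'$. This embedding is onto, because $\tau$ permutes the equations and two solutions in $M'$ of one equation differ by a $C$-point. Finally, extend $\tau$ to the separable closure of $M'$.

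Start with $C(t)^\sep$ and a nontrivial element of its Galois group over $C(t)$, and iterate $\omega_1$ times. An equation has countably many coefficients, so in the resulting pair $(M,\tau)$ every consistent equation over $M$ has a solution in $M$. The fixed field $F$ of $\tau$ is strict, has constants $C$ and cardinality at most $\cont$, and is not separably closed.

Let $K/F$ be strongly normal. By Corollary \ref{cor:split}, $K$ is the Galois extension of an equation on some group $H$ over a finite extension $F_1\subseteq M$ of $F$. Choose a solution $y\in H(M)$ and $i\ge1$ such that $\tau^i$ fixes $F_1$ pointwise. Then $\tau^i(y)=yg$ with $g\in H(\overline{\FF}_p)$, and $g$ has finite order. So $y$ has a finite $\tau$-orbit and is algebraic over $F$. By uniqueness, $K/F$ is finite. Its Galois group is then affine, so $K/F$ is logarithmic.
\end{example}

\subsection{The size of the equation}

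Over a separably closed base the group carrying the equation can be taken of dimension $\trdeg(K/F)$. We finish by showing that in Theorem \ref{th:main} its dimension cannot be bounded in terms of $G$, even for a fixed base field.

\begin{theorem}\label{th:dim}
Let $C$ be algebraically closed and let $E$ be an ordinary elliptic curve over $C$. Let $F=C(E)$, with $\DD(\xi)=\xi+\epsilon$. For every $n\ge1$ there is a strongly normal extension $K/F$ with Galois group $E$ that comes from a logarithmic equation on a group of dimension $n+1$, and from none on a group of smaller dimension.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:padic} and Fact \ref{fact:exist} to the tautological point of $E(F)$. We get $y\in E(\UU)$, not algebraic over $F$, such that $\lD(y)$ is $F$-rational and $\dcl(F,y)$ has constants $C$.

Choose $w\in F$ with a simple pole at some place. Let $W_n$ be the group of Witt vectors of length $n$, and let $\omega\in W_n(F^\sep)$ solve $\Fr(\omega)-\omega=(w,0,\dots,0)$. By Artin--Schreier--Witt theory, $\chi(\varphi)=\varphi(\omega)-\omega$ identifies the Galois group of $L=F(\omega)$ with $W_n(\FF_p)=\ZZ/p^n$. The subextension of degree $p$ is ramified at the chosen place, so $L/F$ is totally ramified there.

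Choose an embedding $j\colon\ZZ/p^n\to E(C)$ and put
\[H=(E\times W_n)/\{(j(i),-i):i\in\ZZ/p^n\}.\]
This group has dimension $n+1$ and contains $E$. The image $\beta$ of $(y,\omega)$ satisfies
\[m_\varphi:=\varphi(\beta)-\beta=\varphi(y)-y+j\chi(\varphi)\in E(\CC).\]
The field $K=\dcl(F,\beta)$ has constants $C$, as it lies in an algebraic extension of $\dcl(F,y)$. By Lemma \ref{lem:log}, $K/F$ is logarithmic on $H$, with Galois group contained in $E$. Since $p^n\beta=p^ny$ is not algebraic over $F$, the Galois group is all of $E$.

Suppose that $K=\dcl(F,\beta')$ also comes from an equation on $H'$. Multiplying $\beta'$ on the right by a $C$-point, we may assume that $H'$ is connected. Replacing $H'$ and $\beta'$ by their images under a power of Frobenius, Lemma \ref{lem:functor} gives a homomorphism $\iota\colon E\to H'$, injective on points, with $\varphi(\beta')=\beta'\iota(m_\varphi)$.

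Let $\pi\colon H'\to A'=H'/H'_\aff$ be the projection, and put $b=\pi(\beta')-\pi\iota(y)$. Then
\[\varphi(b)-b=\pi\iota j\chi(\varphi).\]
So $b\in A'(L)$, and we may view $b$ as a morphism to $A'$ from the smooth projective curve with function field $L$. The totally ramified point of this curve is fixed by $\Gal(L/F)$. Evaluating the last identity there gives $\pi\iota j=0$.

Hence $H'_\aff$ contains an element of order $p^n$. This element lies in the unipotent radical of a Borel subgroup, which is an iterated extension of additive groups. It follows that $\dim H'_\aff\ge n$. Also $A'\ne0$, since $\iota(E)$ is not affine. Thus $\dim H'\ge n+1$.
\end{proof}

\end{document}
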